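\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[An elementary proof for CKN optimizers]{An elementary proof of the
existence and symmetry of optimizers for a class of
Caffarelli-Kohn-Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 26D10; Secondary 46E35.}
\keywords{Caffarelli-Kohn-Nirenberg inequality; Extremal functions; Radial
symmetry; Reflection.}

\begin{abstract}
Lam and Lu proved that, for a large class of parameters, the sharp constant
in the Caffarelli-Kohn-Nirenberg interpolation inequality is attained and
every optimizer is radial. We give a short self-contained proof. Existence
comes from dominated convergence on the half-line. Symmetry comes from one
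reflection, applied to Lipschitz functions only, which shows that the sharp
inequality survives when the angular part of the gradient is reduced. No
Sobolev-type inequality, compact Sobolev embedding or rearrangement theorem is
used. We also identify all optimizers in the two explicitly solvable families.
\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about a sharp functional inequality are whether its
constant is attained and whether the optimizers share its symmetries. We
consider them for the inequalities of Caffarelli, Kohn and Nirenberg
\cite{CKN} on $\R^N$, written as
\begin{equation}
\|u\|_{r,s}\le C\,\|\nabla u\|_{p,\mu}^{a}\,\|u\|_{q,\theta}^{1-a},
\qquad\text{where}\quad
\|u\|_{k,b}=\Big(\int_{\R^N}|u|^k\frac{\mathrm{d}x}{|x|^{b}}\Big)^{1/k}.
\tag{CKN}
\end{equation}

When $a=1$, radial weights may have nonradial optimizers \cite{CW}. The exact
symmetry region was found for $p=2$ by Dolbeault, Esteban and Loss
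\cite{DEL}. For general $p$, see Alvino et al.\ \cite{ABCMP} and the recent
preprint of Fan, Li and Zhang \cite{FLZ}, both based on weighted isoperimetric
inequalities.

When $0<a<1$, symmetry can again fail \cite{DETT}. Without weights, Del Pino
and Dolbeault \cite{DD1,DD2} found the optimizers for two families of
exponents, and Cordero-Erausquin, Nazaret and Villani \cite{CNV} treated these
families by mass transport. With weights, Zhong and Zou \cite{ZZ} obtained
optimizers in a large region from weighted compact embeddings. Lam and Lu
\cite{LL} settled both questions for the class
\begin{equation}
\begin{gathered}
1<p<p+\mu<N,\qquad \theta\le\frac{N\mu}{N-p}\le s<N,\qquad
1\le q<r<\frac{Np}{N-p},\\
a=\frac{[(N-\theta)r-(N-s)q]\,p}{[(N-\theta)p-(N-\mu-p)q]\,r}.
\end{gathered}
\tag{C1}
\end{equation}
Let $D=D^{p,q}_{\mu,\theta}(\R^N)$ be the completion of $C_0^\infty(\R^N)$
under $\|\nabla u\|_{p,\mu}+\|u\|_{q,\theta}$. Its elements are real functions
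in $W^{1,1}_{\rm loc}(\R^N\setminus\{0\})$. Put
\[
Q(u)=\frac{\|u\|_{r,s}}{\|\nabla u\|_{p,\mu}^{a}\|u\|_{q,\theta}^{1-a}},
\qquad CKN=\sup_{u\in D\setminus\{0\}}Q(u).
\]
The main theorem of \cite{LL}, Theorem 1.1 there, is the following.

\medskip
\noindent\textbf{Theorem A.} \textit{Assume {\rm(C1)} and $0<a<1$. Then $CKN$
is attained, and every maximizer is radially symmetric.}
\medskip

The condition $0<a<1$ is a standing assumption for this theorem in \cite{LL}.
It cannot be omitted; see Section 5.

Lam and Lu use the map $x\mapsto|x|^{d-1}x$, where
\[
d=\frac{N-p}{N-p-\mu}>1,
\]
to pass to a second variational problem with unweighted gradient. They solve
it through an auxiliary minimization, by Schwarz symmetrization, a radial
lemma and a compact weighted Sobolev embedding. They then carry maximizers
between the two problems in both directions. Chanillo, Chanillo and Maalaoui
\cite{CCM} gave a simplified treatment of the change of variables in the case
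$\theta=s=\frac{N\mu}{N-p}$, where the second problem has no weights. We know
of no other proof of Theorem A in its full range.

We keep the substitution, apply it only to test functions and radial
functions, and dispense with the other tools. Write $x=\rho\omega$ with
$|\omega|=1$, split the gradient into radial and tangential parts as
$\nabla u=(\partial_\rho u)\,\omega+\nabla_Tu$, and set
\[
\nabla_du=(\partial_\rho u)\,\omega+\frac1d\,\nabla_Tu .
\]

\begin{theorem}\label{T1}
Assume {\rm(C1)} and $0<a<1$. Then $CKN$ is finite and is attained by a radial
nonincreasing function. Moreover,
\begin{equation}\label{main}
\|u\|_{r,s}\le CKN\,\|\nabla_du\|_{p,\mu}^{a}\,\|u\|_{q,\theta}^{1-a}
\qquad\text{for all }u\in D,
\end{equation}
and every maximizer is radially symmetric.
\end{theorem}

The proof occupies Sections 2 and 3. Besides basic integration theory and the
calculus of weak derivatives, it needs only the Arzel\`a-Ascoli theorem and
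the weak compactness of balls in $L^p$. Even the validity of (CKN) is not
assumed. Two observations make it short. First, the condition $0<a<1$ says
exactly that the two obvious pointwise bounds for a decreasing function
combine into an integrable majorant, so no compact embedding is needed.
Second, \eqref{main} is a non-strict inequality and need only be checked on
test functions, where one reflection suffices. Since $d>1$, it nevertheless
forces every maximizer to be radial.

The individual devices are classical. The normalization in Lemma
\ref{Lprofile} is that of Weinstein \cite{W}, and the use of pointwise bounds
on monotone functions to find optimizers goes back at least to Lieb
\cite{Lieb}. Lemma \ref{Lreflect} is a weak form of the P\'olya-Szeg\H{o} and
Hardy-Littlewood inequalities. We prove it by polarizing an extremal element
of a compact set, an idea of Baernstein and Taylor \cite{BT}; see also
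\cite{BS}. The substitution is taken from \cite{LL}. For $a=1$, such
substitutions appear in \cite{H}, and gradients with differently weighted
radial and angular parts in \cite{DEL}. Our contribution is the short route
through these devices.

Lam and Lu also deduce the form of the maximizers in two families from the
results of \cite{DD1,DD2}. In Section 4, which is not needed for Theorem
\ref{T1}, we obtain these directly.

\begin{theorem}\label{T2}
Assume {\rm(C1)} with $\theta=s=\frac{N\mu}{N-p}$, and let $p'=\frac p{p-1}$.
The maximizers of $Q$ are exactly the following functions, with $A\ne0$ and
$B>0$:
\begin{enumerate}
\item[(i)] $A\big(1+B|x|^{p'/d}\big)^{-\frac{p-1}{q-p}}$, if $r=p'(q-1)$;
\item[(ii)] $A\big(1-B|x|^{p'/d}\big)_+^{\frac{p-1}{p-r}}$, if $q=p'(r-1)$.
\end{enumerate}
\end{theorem}

In these cases $CKN$ is the value of $Q$ at an explicit function, given by
three Beta integrals. Part (ii) includes the endpoint $r=2-\frac1p$, which is
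excluded from the classification in \cite[Theorem 1.3]{LL}.

\section{Preliminaries and two lemmas}

In this section and the next we assume (C1) and $0<a<1$. Set
\[
\alpha=\frac{N-p-\mu}{p},\qquad\beta=\frac{N-\theta}{q},\qquad
\gamma=\frac{N-s}{r},\qquad\text{so that}\quad
a=\frac{\beta-\gamma}{\beta-\alpha}.
\]
By (C1), $\gamma<\beta$ and $\beta\ge\frac{N}{dq}>\frac{N-p}{dp}=\alpha>0$.
Hence $0<a<1$ is equivalent to
\begin{equation}\label{order}
\alpha<\gamma<\beta .
\end{equation}
Replacing $u$ by $cu(\lambda\,\cdot)$, with $c,\lambda>0$, multiplies
$\|\nabla u\|_{p,\mu}$, $\|u\|_{q,\theta}$ and $\|u\|_{r,s}$ by
$c\lambda^{-\alpha}$, $c\lambda^{-\beta}$ and $c\lambda^{-\gamma}$
respectively. This leaves $Q$ unchanged and lets us prescribe any two of the
three norms.

We identify a function of $\rho>0$ with the corresponding radial function on
$\R^N$. A \emph{profile} is a function
\[
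f(\rho)=\int_\rho^\infty g(t)\dd t,\qquad\text{where }g\ge0,\quad
\|g\|_{p,\mu}<\infty,\quad\|f\|_{q,\theta}<\infty .
\]
Thus $|\nabla f|=g$. Every profile belongs to $D$. Indeed, replacing $g$ by
$g\mathbf 1_{[1/j,j]}$ gives profiles that converge to $f$ in norm, by
dominated convergence. Each of them is continuous, compactly supported and
constant near the origin, so its mollifications converge to it in norm.

\begin{lemma}\label{Lprofile}
The supremum $S$ of $Q$ over nonzero profiles is finite and attained.
\end{lemma}

\begin{proof}
Take profiles $f_n$, with $g_n=-f_n'$, such that $Q(f_n)\to S$ and
$\|g_n\|_{p,\mu}=\|f_n\|_{q,\theta}=1$. Since $\alpha>0$, H\"older's
inequality gives
\begin{equation}\label{holder}
\int_\rho^\infty|g(t)|\dd t\le C\rho^{-\alpha}\|g\|_{p,\mu}
\qquad\text{for every }g,
\end{equation}
so $f_n(\rho)\le C\rho^{-\alpha}$. Since $f_n$ is nonincreasing,
$f_n(\rho)^q\int_{|x|<\rho}|x|^{-\theta}\dd x\le1$, so also
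$f_n(\rho)\le C\rho^{-\beta}$. Therefore
\[
f_n(\rho)^r\rho^{N-s-1}\le
\frac C\rho\,\min\big\{\rho^{r(\gamma-\alpha)},\ \rho^{-r(\beta-\gamma)}\big\},
\]
and by \eqref{order} the right side is integrable on $(0,\infty)$. In
particular $S<\infty$.

Along a subsequence, $g_n$ converges weakly in $L^p(t^{N-1-\mu}\dd t)$ to some
$g\ge0$ with $\|g\|_{p,\mu}\le1$. By \eqref{holder},
$f_n(\rho)\to f(\rho):=\int_\rho^\infty g$ for every $\rho>0$. Fatou's lemma
gives $\|f\|_{q,\theta}\le1$, and dominated convergence gives
$\|f\|_{r,s}=S>0$. So $f$ is a nonzero profile with $Q(f)\ge S$.
\end{proof}

\begin{lemma}\label{Lreflect}
Let $\tau\le0\le\sigma<N$, and let $v\ge0$ be Lipschitz with compact support.
There is a radial nonincreasing Lipschitz function $w\ge0$ with compact
support such that
\begin{equation}\label{three}
\|\nabla w\|_{p,0}\le\|\nabla v\|_{p,0},\qquad
\|w\|_{q,\tau}\le\|v\|_{q,\tau},\qquad
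\|w\|_{r,\sigma}\ge\|v\|_{r,\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $v$ is $L$-Lipschitz and vanishes for $|z|\ge R$. Let $K$ be the
set of all $L$-Lipschitz functions $w\ge0$ that vanish for $|z|\ge R$ and
satisfy \eqref{three}. It contains $v$. It is compact in the uniform norm, by
the Arzel\`a-Ascoli theorem and the weak lower semicontinuity of the $L^p$
norm. Choose $w\in K$ minimizing $\|w\|_{1,-1}=\int|z|\,w(z)\dd z$. We claim
that
\[
|x|<|y|\quad\Longrightarrow\quad w(x)\ge w(y).
\]
By continuity, this makes $w$ radial and nonincreasing.

Suppose instead that $|x|<|y|$ and $w(x)<w(y)$. Let $z\mapsto z'$ be the
reflection that exchanges $x$ and $y$, and let $H=\{z:|z-x|<|z-y|\}$. Since
$0\in H$, we have $|z|<|z'|$ for all $z\in H$. Move the larger value of each
pair into $H$:
\[
\widetilde w(z)=\max\{w(z),w(z')\},\qquad
\widetilde w(z')=\min\{w(z),w(z')\}\qquad(z\in\overline H).
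\]
The function $\widetilde w$ is $L$-Lipschitz on each closed half-space, hence
on $\R^N$, and it vanishes for $|z|\ge R$. By the formula for the gradient of
a maximum or minimum \cite[Chapter 6]{LiLo}, the numbers
$|\nabla\widetilde w(z)|$, $|\nabla\widetilde w(z')|$ are for almost every $z$
a permutation of $|\nabla w(z)|$, $|\nabla w(z')|$. Thus
$\|\nabla\widetilde w\|_{p,0}=\|\nabla w\|_{p,0}$. Also, for $k\ge1$ and
$b<N$,
\[
\|\widetilde w\|_{k,b}^k-\|w\|_{k,b}^k
=\int_H\big(w(z')^k-w(z)^k\big)_+\big(|z|^{-b}-|z'|^{-b}\big)\dd z .
\]
This is nonnegative for $(k,b)=(r,\sigma)$ and nonpositive for
$(k,b)=(q,\tau)$, so $\widetilde w\in K$. For $(k,b)=(1,-1)$ it is strictly
negative, because the integrand is nonpositive on $H$ and negative near $x$.
This contradicts the choice of $w$.
\end{proof}

\section{Existence and symmetry under the condition (C1)}

Set $\sigma=N-d(N-s)$ and $\tau=N-d(N-\theta)$. The condition
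$\theta\le\frac{N\mu}{N-p}\le s<N$ says precisely that $\tau\le0\le\sigma<N$.
If $u$ is a test function or a radial element of $D$, put
$v(t\omega)=u(t^d\omega)$. The chain rule gives
\[
|\nabla v(t\omega)|=d\,t^{d-1}\,|\nabla_du(t^d\omega)| .
\]
We integrate in polar coordinates and substitute $\rho=t^d$. Since
$p(d-1)+N=d(N-\mu)$, we obtain
\begin{equation}\label{polar}
\|\nabla v\|_{p,0}^p=d^{\,p-1}\|\nabla_du\|_{p,\mu}^p,\qquad
\|v\|_{q,\tau}^q=\frac1d\|u\|_{q,\theta}^q,\qquad
\|v\|_{r,\sigma}^r=\frac1d\|u\|_{r,s}^r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u\in C_0^\infty(\R^N)$. Since $d>1$, the function $v$ is Lipschitz with
compact support. Apply Lemma \ref{Lreflect} to $|v|$ to get $w$, and put
$f(\rho)=w(\rho^{1/d})$. This function is nonincreasing, locally Lipschitz on
$(0,\infty)$ and zero for large $\rho$. The computation \eqref{polar} applies
to the pair $(f,w)$ as well as to $(u,v)$, and $\nabla_df=\nabla f$. So
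\eqref{three} becomes
\[
\|\nabla f\|_{p,\mu}\le\|\nabla_du\|_{p,\mu},\qquad
\|f\|_{q,\theta}\le\|u\|_{q,\theta},\qquad
\|f\|_{r,s}\ge\|u\|_{r,s}.
\]
In particular $f$ is a profile, and the definition of $S$ gives
\begin{equation}\label{improved}
\|u\|_{r,s}\le S\,\|\nabla_du\|_{p,\mu}^{a}\,\|u\|_{q,\theta}^{1-a}.
\end{equation}
The operator $\nabla_d$ is linear and $|\nabla_du|\le|\nabla u|$, so the right
side is continuous on $D$. By density and Fatou's lemma, \eqref{improved}
holds for all $u\in D$. Hence $CKN\le S$. The maximizing profile of Lemma
\ref{Lprofile} lies in $D$, so $CKN=S$ is attained, and \eqref{improved} is
\eqref{main}.

Now let $u$ be any maximizer. Since $a>0$, \eqref{improved} gives
$\|\nabla u\|_{p,\mu}\le\|\nabla_du\|_{p,\mu}$. But
\[
|\nabla u|^2-|\nabla_du|^2=(1-d^{-2})\,|\nabla_Tu|^2\quad\text{and}\quad d>1,
\]
so $\nabla_Tu=0$ almost everywhere. For almost every $\rho$, the function
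$\omega\mapsto u(\rho\omega)$ is thus a Sobolev function with zero gradient on
the unit sphere, which is connected because $N\ge2$. It is therefore constant,
and $u$ is radial.
\end{proof}

\section{The explicit optimizers}

Here $\theta=s=\frac{N\mu}{N-p}$, so $\sigma=\tau=0$, and \eqref{order}
follows from $r<\frac{Np}{N-p}$. We run the transport argument of \cite{CNV}
on the half-line, where the transport map is elementary.

Let $(k,m)=(q,r)$ in case (i) and $(k,m)=(r,q)$ in case (ii). Then
$m=p'(k-1)$. By (C1), $k>p$ in case (i) and $1<k<p$ in case (ii), and in both
cases $\kappa:=1-\frac km$ satisfies $0\ne\kappa<\frac1N$. Put
$\mathrm{d}\nu=t^{N-1}\dd t$ on $(0,\infty)$ and
\[
F(t)=\big(1+t^{p'}\big)^{-\frac{p-1}{k-p}}\ \text{ in case (i)},\qquad
F(t)=\big(1-t^{p'}\big)_+^{\frac{p-1}{p-k}}\ \text{ in case (ii)}.
\]
Differentiation shows that $|F'|^p$ is a constant multiple of $t^{p'}F^m$. The
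functions $F^k$, $F^m$ and $t^{p'}F^m$ are $\nu$-integrable. In case (i) this
follows from $(1+t^{p'})F^m=F^k$ and $\frac{pk}{k-p}>N$. By \eqref{polar},
$F(|x|^{1/d})$ is a profile.

\begin{lemma}\label{Ltransport}
Let $h\ge0$ be locally absolutely continuous on $(0,\infty)$, with
$\int h^k\dd\nu=\int F^k\dd\nu$ and $\int h^m\dd\nu=\int F^m\dd\nu$. Then
$\int|h'|^p\dd\nu\ge\int|F'|^p\dd\nu$, with equality only if $h=F$.
\end{lemma}

\begin{proof}
Let $I$ be the open interval on which
$0<\int_0^th^m\dd\nu<\int h^m\dd\nu$; outside it $h=0$. Define $T$ on $I$ by
$\int_0^{T(t)}F^m\dd\nu=\int_0^th^m\dd\nu$. Then $T$ is $C^1$, nondecreasing,
and maps $I$ onto $\{F>0\}$. With $J=(T/t)^{N-1}T'$ we have $F(T)^mJ=h^m$, so
a change of variables gives
\begin{equation}\label{push}
\int F^k\dd\nu=\int_{\{h>0\}}h^kJ^\kappa\dd\nu,\qquad
\int t^{p'}F^m\dd\nu=\int_IT^{p'}h^m\dd\nu .
\end{equation}
On $\{h>0\}$, the monotonicity of $(J^\kappa-1)/\kappa$ in $\kappa$ and the
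arithmetic-geometric mean inequality give
\begin{equation}\label{amgm}
\frac{J^\kappa-1}{\kappa}\le N\big(J^{1/N}-1\big)\le T'+(N-1)\frac Tt-N .
\end{equation}
Equality throughout forces $J=1$ and $T'=T/t$, hence $T=t$. Integrate
\eqref{amgm} against $h^k\dd\nu$. The left side contributes zero, by
\eqref{push} and the hypothesis. Since $\liminf_{t\to\infty}h(t)=0$, we have
$h(t)^k\le k\int_t^\infty h^{k-1}|h'|$. Tonelli's theorem, H\"older's
inequality and \eqref{push} now yield
\begin{align*}
N\int F^k\dd\nu&\le\int_Ih^k\,(t^{N-1}T)'\dd t
\le k\int_Ih^{k-1}|h'|\,T\dd\nu\\
&\le k\Big(\int|h'|^p\dd\nu\Big)^{1/p}\Big(\int t^{p'}F^m\dd\nu\Big)^{1/p'}.
\end{align*}
For $h=F$ we have $T=t$ and every step is an equality. This proves the
inequality. If equality holds for $h$, it holds in \eqref{amgm} on $\{h>0\}$,
so $h=F$ on that set. Since $\int h^m\dd\nu=\int F^m\dd\nu$, we get $h=F$
everywhere.
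\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, maximizers exist and are radial, so each has the form
$u(x)=\phi(|x|^{1/d})$ with $\phi$ locally absolutely continuous. After
multiplying and dilating $u$, we may assume that $h=|\phi|$ satisfies the
hypotheses of Lemma \ref{Ltransport}. Since $Q(u)\ge Q(F(|x|^{1/d}))$,
\eqref{polar} gives $\int|h'|^p\dd\nu\le\int|F'|^p\dd\nu$. Hence $|\phi|=F$,
and $\phi=\pm F$ because $\{F>0\}$ is an interval. Conversely, the invariances
of $Q$ show that all nonzero multiples of dilates of $F(|x|^{1/d})$ are
maximizers.
\end{proof}

\section{Further comments}

Condition (C1) implies $a>0$ but allows $a\ge1$, and Theorem A does not extend
to that range. If $a>1$, fix a nonzero test function $u\ge0$ and let
$u_\lambda=u+\lambda^\alpha u(\lambda\,\cdot)$. Then
\[
\|\nabla u_\lambda\|_{p,\mu}\le2\|\nabla u\|_{p,\mu},\qquad
\|u_\lambda\|_{r,s}\ge\|u\|_{r,s},\qquad
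\|u_\lambda\|_{q,\theta}\ge\lambda^{\alpha-\beta}\|u\|_{q,\theta},
\]
so $Q(u_\lambda)\to\infty$ as $\lambda\to0$. The case $a=1$ contains the
weighted Hardy inequality ($r=p$, $s=p+\mu$), whose sharp constant is not
attained \cite[Section 5]{LL}.

Our reflection is Euclidean. We make no claim about the separate results for
arbitrary norms in \cite[Section 6]{LL}.

\begin{thebibliography}{99}

\bibitem{ABCMP} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M. R.
Posteraro, \emph{Some isoperimetric inequalities on $\R^N$ with respect to
weights $|x|^\alpha$}, J. Math. Anal. Appl. 451 (2017), 280--318.

\bibitem{BT} A. Baernstein II, B. A. Taylor, \emph{Spherical rearrangements,
subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. 43
(1976), 245--268.

\bibitem{BS} F. Brock, A. Yu. Solynin, \emph{An approach to symmetrization via
polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

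\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{First order
interpolation inequalities with weights}, Compositio Math. 53 (1984),
259--275.

\bibitem{CW} F. Catrina, Z.-Q. Wang, \emph{On the Caffarelli-Kohn-Nirenberg
inequalities: sharp constants, existence (and nonexistence), and symmetry of
extremal functions}, Comm. Pure Appl. Math. 54 (2001), 229--258.

\bibitem{CCM} A. L. Chanillo, S. Chanillo, A. Maalaoui, \emph{Norm constants
in cases of the Caffarelli-Kohn-Nirenberg inequality}, Pacific J. Math. 292
(2018), 293--303.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, C. Villani, \emph{A
mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg
inequalities}, Adv. Math. 182 (2004), 307--332.

\bibitem{DD1} M. Del Pino, J. Dolbeault, \emph{Best constants for
Gagliardo-Nirenberg inequalities and applications to nonlinear diffusions},
J. Math. Pures Appl. 81 (2002), 847--875.

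\bibitem{DD2} M. Del Pino, J. Dolbeault, \emph{The optimal Euclidean
$L^p$-Sobolev logarithmic inequality}, J. Funct. Anal. 197 (2003), 151--161.

\bibitem{DEL} J. Dolbeault, M. J. Esteban, M. Loss, \emph{Rigidity versus
symmetry breaking via nonlinear flows on cylinders and Euclidean spaces},
Invent. Math. 206 (2016), 397--440.

\bibitem{DETT} J. Dolbeault, M. J. Esteban, G. Tarantello, A. Tertikas,
\emph{Radial symmetry and symmetry breaking for some interpolation
inequalities}, Calc. Var. Partial Differential Equations 42 (2011), 461--485.

\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Symmetry and symmetry breaking
for the general-$p$ Caffarelli-Kohn-Nirenberg inequality}, arXiv:2611.38792.

\bibitem{H} T. Horiuchi, \emph{Best constant in weighted Sobolev inequality
with weights being powers of distance from the origin}, J. Inequal. Appl. 1
(1997), 275--292.

\bibitem{LL} N. Lam, G. Lu, \emph{Sharp constants and optimizers for a class
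of Caffarelli-Kohn-Nirenberg inequalities}, Adv. Nonlinear Stud. 17 (2017),
457--480. Numbering refers to arXiv:1510.01224.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the
Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. 118 (1983),
349--374.

\bibitem{LiLo} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies
in Mathematics 14, Amer. Math. Soc., 2001.

\bibitem{W} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp
interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{ZZ} X. Zhong, W. Zou, \emph{Existence of extremal functions for a
family of Caffarelli-Kohn-Nirenberg inequalities}, arXiv:1504.00433.

\end{thebibliography}
\end{document}
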